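\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dive}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Real}{\operatorname{Re}}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{pr}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[Strong unique continuation along moving lines]{Strong unique continuation along moving lines for wave equations with time independent coefficients: counterexamples and the critical order of vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Strong Unique Continuation, Hyperbolic Equations, Timelike Curves, Gevrey Classes.}
\subjclass[2020]{35B60, 35L05; Secondary 35A02, 35R25}

\begin{abstract}
A solution of a wave equation with time independent coefficients which is flat on a segment $\{x_0\}\times(-T,T)$ is known to vanish near the segment. We prove that, in two or more space dimensions, this fails on every other timelike segment, already for $\partial_t^2-\Delta+q(x_1)$ with a real Gevrey potential. Uniqueness is restored if the solution is of size $\exp(-r^{-\kappa})$ at distance $r$ from the segment. For a segment travelled at speed $v\in(0,1)$ we show that the critical exponent $\kappa^*(v)$ is positive and finite, and that $\kappa^*(v)\log(1/v)\to1$ as $v\to0$.
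\end{abstract}

\maketitle

\section{Introduction}

This paper concerns strong unique continuation from the trajectory of a moving point for the equation
\begin{equation}\label{eq}
Pu:=\partial_t^2u+a(x)\partial_tu-L(u)=0\quad\hbox{in }\Omega\times(-T,T).
\end{equation}
Here $\Omega\subset\R^n$ is open, $n\geq2$, and
$$L(u)=\dive_x(A(x)\nabla_xu)+b(x)\cdot\nabla_xu+c(x)u$$
is elliptic, with $A$ Lipschitz and $a,b,c$ bounded. Given a curve $\gamma:[-T,T]\to\Omega$, put
$$\Gamma=\{(\gamma(t),t):|t|<T\},\qquad \Gamma_r=\{(x,t):|x-\gamma(t)|<r,\ |t|<T\}.$$
The strong unique continuation property (SUCP) along $\Gamma$ is the implication
\begin{equation}\label{sucp}
\|u\|_{L^2(\Gamma_r)}=\mathcal O(r^N)\ \hbox{ for all }N\quad\Longrightarrow\quad u=0\hbox{ near }\Gamma .
\end{equation}
It says that an observer who records a wave and all its derivatives along his trajectory knows the wave around him.

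For an observer at rest, \eqref{sucp} was established by Lebeau \cite{Le} when $a=0$, after work of Masuda \cite{Ma} for $T=\infty$, and by Vessella \cite{Ve} for bounded $a$. Quantitative versions are in \cite{Ve2}, \cite{Ve}. When the coefficients are analytic, the theorem of Baouendi and Zachmanoglou \cite{BZ} gives \eqref{sucp} along every analytic timelike curve. Weak unique continuation does not distinguish rest from motion either. By the results of Robbiano \cite{Ro}, Tataru \cite{Ta}, Robbiano and Zuily \cite{RZ} and H\"ormander \cite{Ho}, it holds across every timelike hypersurface when the coefficients are smooth and independent of time, or analytic in time. Thus an arbitrarily thin tube around a timelike curve determines the wave; see \cite{St} for the consequences in quantum field theory. One is led to ask whether Tataru's theorem has a strong form, that is, whether \eqref{sucp} holds for \eqref{eq} along every timelike line.

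We show that it does not, and we find the order of vanishing that has to replace flatness. By Theorem \ref{neg}, for every speed $v\in(0,1)$, however small, there are a real smooth potential $q(x_1)$ and a smooth solution of
\begin{equation}\label{layer}
\partial_t^2u-\Delta u+q(x_1)u=0
\end{equation}
which is flat on a segment of the line $x=vte_1$, of any given length, and vanishes on no open set. The solution even satisfies
\begin{equation}\label{rate}
\|u\|_{L^2(\Gamma_r)}=\mathcal O\big(\exp(-r^{-\kappa})\big)
\end{equation}
for some $\kappa>0$. Conversely, by Theorem \ref{pos}, condition \eqref{rate} with a larger $\kappa$ does force $u$ to vanish near $\Gamma$. For slow motion the two theorems match, including the constant: the critical exponent satisfies
$$\kappa^*(v)\sim\frac1{\log(1/v)}\qquad\hbox{as }v\to0$$
(Corollary \ref{cor}). Correspondingly, SUCP holds for solutions of Gevrey class $s$ up to a threshold $s\sim\log(1/v)$. Gevrey thresholds for SUCP were known for elliptic operators with complex principal part \cite{Ler}, \cite{CGT}. Here one appears for the real wave operator.

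The classical counterexamples to unique continuation for waves, such as \cite{AB}, first construct $u$ and then obtain the potential by dividing by $u$. The potential then depends on $t$, so we argue differently. A layered medium reflects a wave of frequency $vs$ and wave number $k$ into one of the same frequency and wave number $-k$. For the moving observer these waves have the different frequencies $v(s-k)$ and $v(s+k)$. Through this Doppler shift, rapidly oscillating waves can cancel the Taylor series of slowly oscillating ones. We take for $q$ a potential given by the Gel'fand--Levitan formula \cite{GL}, for which reflection is an exact relation between residues of meromorphic functions. The crucial step is Proposition \ref{crucial}, a bound for functionals supported on $\Gamma$ which is independent of their order. Flat solutions then come from the Hahn--Banach theorem, as in the classical theory of weighted polynomial approximation \cite{Ko}.

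For the uniqueness theorem we use Robbiano's Gaussian transform in time \cite{Ro}. We pass from one scale to the next, lowering the range of frequencies at each step, in the spirit of \cite{LL}, \cite{BKL}. For slow motion, each step rests on the reduction to an elliptic equation and the Carleman estimate with singular weight used in \cite{Ve}.

Two questions remain open here: the exact value of $\kappa^*(v)$ for a fixed $v$, and what happens when $\kappa=\kappa^*(v)$.

The results are stated in Section \ref{main}. Theorem \ref{neg} is proved in Section \ref{S3} and Theorem \ref{pos} in Section \ref{S4}.

\section{The main results}\label{main}

\subsection{Notation and definitions}
We write $B_r(x_0)$ for balls in $\R^n$ and $\widetilde B_r(X_0)$ for balls in $\R^{n+1}$, omitting the center when it is $0$. The class $\mathcal W$ consists of the functions with $\partial_t^lu\in C^0([-T,T];H^{2-l}(\Omega))$ for $l=0,1,2$. A smooth function $g$ is of Gevrey class $s$ if on each compact set its derivatives of order $N$ are bounded by $C^{N+1}(N!)^s$. If $s>1$ and all derivatives of such a function vanish on a set, then Taylor's formula gives, locally, at distance $r$ from this set,
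\begin{equation}\label{taylor}
|g|\leq C\inf_N(Cr)^N(N!)^{s-1}\leq C'\exp\big(-cr^{-1/(s-1)}\big).
\end{equation}
We put $\langle m\rangle=\max(|m|,1)$ and $G_\mu(z)=(\mu/2\pi)^{1/2}e^{-\mu z^2/2}$. Convolution with $G_\mu$ is taken in $t$, and $G_\infty$ is the Dirac mass. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Statements of the main results}

\begin{theo}[\textbf{Failure of SUCP}]\label{neg}
For every $p\in(0,1)$ there is $\ell_0$ with the following property. Let $\ell\geq\ell_0$, $\beta=p/\ell$ and $X>0$. There is a real function $q$ of Gevrey class $1/\beta$ on $(-X,X)$ such that, for every $v\in[5e^{-\ell},1)$, equation \eqref{layer} has a real solution $u$ of Gevrey class $1/\beta$ in $\{(x,t)\in\R^{n+1}:|x_1|<X\}$ satisfying:
\begin{itemize}
\item[(i)] $u$ and all its derivatives vanish at the points $(vte_1,t)$, $|t|<X/v$, and on each compact set
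$$|u(x,t)|\leq C\exp\big(-|x-vte_1|^{-\beta}\big);$$
\item[(ii)] $u$ does not vanish identically on any nonempty open set.
\end{itemize}
\end{theo}

For the converse we assume that $A$ is real and symmetric and that, for some $\Lambda\geq1$,
\begin{equation}\label{coef}
\Lambda^{-1}I\leq A(x)\leq\Lambda I,\qquad |A(x)-A(x')|\leq\Lambda|x-x'|,\qquad |a|+|b|+|c|\leq\Lambda .
\end{equation}

\begin{theo}[\textbf{Uniqueness}]\label{pos}
There are $v_0,C>0$, depending only on $n$ and $\Lambda$, and for each $v\in(0,1)$ a number $\bar\kappa(v)<\infty$, depending only on $n$ and $v$, such that the following holds. Let \eqref{coef} be satisfied, let $u\in\mathcal W$ solve \eqref{eq}, and assume that
\begin{equation}\label{liminf}
\liminf_{r\to0}\ \exp(r^{-\kappa})\,\|u\|_{L^2(\Gamma_r)}<\infty .
\end{equation}
Then $u=0$ in a neighborhood of $\Gamma$ in each of these cases:
\begin{itemize}
\item[(a)] $\gamma$ is Lipschitz with constant $v\in(0,v_0]$, and $\kappa>\ell^{-1}+C\ell^{-3/2}$, where $\ell=\log(1/v)$;
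\item[(b)] $A=I$, $\gamma\in C^1$, $|\gamma'|\leq v<1$, and $\kappa>\bar\kappa(v)$.
\end{itemize}
\end{theo}

Let $\kappa^*(v)$ be the infimum of the $\kappa>0$ with the following property: for $\gamma(t)=vte_1$, $A=I$, all bounded $a,b,c$ and all $\Omega,T$, each solution $u\in\mathcal W$ of \eqref{eq} satisfying \eqref{rate} vanishes near $\Gamma$.

\begin{cor}[\textbf{The critical exponent}]\label{cor}
We have $0<\kappa^*(v)<\infty$ for every $v\in(0,1)$, and
$$\lim_{v\to0}\kappa^*(v)\log(1/v)=1 .$$
Moreover, let $\epsilon>0$ and let $v$ be small enough. Then \eqref{sucp} holds along $x=vte_1$ for solutions of Gevrey class $s\leq(1-\epsilon)\log(1/v)$. It fails for a suitable potential and solution of Gevrey class $s$ if $s\geq(1+\epsilon)\log(1/v)$.
\end{cor}

\begin{proof}
Theorem \ref{neg} gives $\kappa^*(v)\geq p/\max(\ell_0,\log(5/v))$ for each $p<1$. When $A=I$, a dilation of $(x,t)$ reduces \eqref{coef} to the case $\Lambda=1$ and preserves $v$ and \eqref{rate}. Hence Theorem \ref{pos} gives the upper bounds. The statements on Gevrey classes follow from the same theorems and \eqref{taylor}.
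\end{proof}

\subsection{Auxiliary results: Carleman estimates}
These are needed only for Theorem \ref{pos}. Let $\mathcal P=\partial_y^2+L-ia(x)\partial_y$, acting on functions of $z=(x,y)\in\R^{n+1}$. The next statement is a weakened form of \cite[Theorem 2.3]{Ve}, which goes back to \cite{AKS}, \cite{EV}.

\begin{theo}\label{carl}
Assume \eqref{coef}. There are $C,\tau_0\geq1$ and $\bar\rho\in(0,1]$, depending only on $n$ and $\Lambda$, such that
$$\big\||z|^{-\tau}w\big\|_{L^2}\leq C^\tau\big\||z|^{1-\tau}\mathcal Pw\big\|_{L^2}$$
for all $\tau\geq\tau_0$ and $w\in C_0^\infty(\widetilde B_{\bar\rho}\setminus\{0\})$.
\end{theo}

Write $\|\cdot\|_\rho$ for the norm of $L^2(\widetilde B_\rho)$. Let $0<\rho_1\leq\rho_2\leq\rho_3/2$, $\rho_3\leq\bar\rho$ and $w\in H^2(\widetilde B_{\rho_3})$. Multiply $w$ by a cutoff which is supported in $\rho_1/4\leq|z|\leq3\rho_3/4$ and equals $1$ for $\rho_1/2\leq|z|\leq\rho_3/2$. Theorem \ref{carl} and Caccioppoli's inequality give, for $\tau\geq\tau_0$ and with $C_0=C_0(n,\Lambda)$,
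\begin{equation}\label{three}
\rho_1\|w\|_{\rho_2}\leq\Big(\frac{C_0\rho_2}{\rho_1}\Big)^\tau\big(\|w\|_{\rho_1}+\|\mathcal Pw\|_{\rho_3}\big)+\Big(\frac{C_0\rho_2}{\rho_3}\Big)^\tau\|w\|_{\rho_3}.
\end{equation}

For case (b) we use a weakened form of Tataru's estimate \cite{Ta}, together with the usual convexification of the weight; see also \cite{Ho}, \cite{LL}, \cite{LL2}.

\begin{theo}\label{tataru}
Let $A=I$ and $|a|+|b|+|c|\leq1$. Let $\mathcal T\subset\R^{n+1}$ be an open set bounded, near $X_0\in\partial\mathcal T$, by a smooth timelike hypersurface. There are a real quadratic polynomial $\phi$ and positive constants $\rho\leq1/2$, $\epsilon,\delta,C,\tau_0$, all independent of $a,b,c$, with the following properties. We have $\phi(X_0)=0$, and $\phi<0$ at all other points of the closure of $\widetilde B_\rho(X_0)$ which are not in $\mathcal T$. For $\tau\geq\tau_0$ and $w\in C_0^\infty(\widetilde B_\rho(X_0))$,
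$$\|G_{\tau/\epsilon}*(e^{\tau\phi}w)\|_{L^2}\leq C\|e^{\tau\phi}Pw\|_{L^2}+Ce^{-\delta\tau}\big\|e^{\tau\phi}(|w|+|\nabla_{x,t}w|)\big\|_{L^2}.$$
\end{theo}

\section{Proof of Theorem \ref{neg}}\label{S3}

Our solution will depend on $x_1,x_2,t$ only, so we may take $n=2$. Put
$$\alpha=\frac{1-p}3,\qquad\delta=\frac\alpha{20},\qquad Q=e^{\delta\ell},\qquad R_j=Q^j\quad(j\in\mathbb Z).$$
Throughout the section $\ell$ is large depending on $p$. In particular $Q\geq16$ and $\delta^2\ell\geq1$. The integer $j_0$ is large depending on $p,\ell,X$. For $j\geq j_0$ let
$$N_j=\lceil3\delta R_j^\beta\rceil,\qquad K_j=\{R_j(1+\nu/N_j):\nu=1,\dots,N_j\},$$
$$\varepsilon_\xi=\exp(-\delta^2\ell R_j^\beta)\quad\hbox{for }\xi\in K_j .$$
For $j<j_0$ let $N_j=0$ and $K_j=\emptyset$. Put $K=\bigcup_jK_j$. Since $j_0$ is large, $N_j\leq4\delta R_j^\beta$, and the points $\pm\xi$, $\xi\in K$, are at mutual distance at least $2$. We call $k\in\mathbb C$ \emph{admissible} if its distance from these points is at least $1$.

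\subsection{The potential}
In this subsection $x\in[-X,X]$. With $\sigma=(\beta/8)^{1/\beta}$, the norm
$$\|g\|=\sum_{l\geq0}\frac{\sigma^l}{(l!)^{1/\beta}}\max_{|x|\leq X}|g^{(l)}(x)|$$
defines a Banach algebra of functions of Gevrey class $1/\beta$. For real $k$,
\begin{equation}\label{expnorm}
\|e^{ikx}\|=\sum_l\frac{(\sigma|k|)^l}{(l!)^{1/\beta}}\leq\Big(\sum_l\frac{(\sigma|k|)^{\beta l}}{l!}\Big)^{1/\beta}=e^{|k|^\beta/8}.
\end{equation}

\begin{lemma}\label{GL}
There are a real function $q$ of Gevrey class $1/\beta$, real functions $y_\xi$, $\xi\in K$, and a function $\psi(x,k)$, meromorphic in $k\in\mathbb C$, such that:
\begin{itemize}
\item[(i)] $-\psi''+q\psi=k^2\psi$;
\item[(ii)] $\|y_\xi\|\leq2e^{\xi^\beta/8}$, and $\|e^{-ikx}\psi-1\|\leq1/2$ for admissible $k$;
\item[(iii)] $\psi$ has only simple poles, at $k=\pm\xi$ for $\xi\in K$, both with residue $\frac i2\varepsilon_\xi y_\xi$;
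\item[(iv)] $\psi(x,k)+\psi(x,-k)$ is entire in $k$ and equals $2y_\xi(x)$ at $k=\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi_\xi=\cos\xi x$, $w_\xi=e^{\xi^\beta/8}$ and $J_{\xi\xi'}(x)=\int_0^x\varphi_\xi\varphi_{\xi'}$. Then $\|J_{\xi\xi'}\|\leq(X+1)w_\xi w_{\xi'}$. For $j_0$ large we have $(X+1)\sum_\xi\varepsilon_\xi w_\xi^2\leq1/4$. Hence the system
$$y_{\xi'}=\varphi_{\xi'}-\sum_\xi\varepsilon_\xi y_\xi J_{\xi\xi'},\qquad\xi'\in K,$$
has a real solution with $\|y_\xi\|\leq2w_\xi$, given by a Neumann series. Define
$$q=-2\Big(\sum_\xi\varepsilon_\xi\varphi_\xi y_\xi\Big)',\qquad d_\xi=-y_\xi''+(q-\xi^2)y_\xi .$$
Suppose that $-g''=k^2g$ and that the functions $I_\xi$ satisfy
$$I_\xi'=\varphi_\xi g,\qquad(\xi^2-k^2)I_\xi=\varphi_\xi g'-\varphi_\xi'g,\qquad\|I_\xi\|\leq Cw_\xi .$$
For $\tilde g=g-\sum\varepsilon_\xi y_\xi I_\xi$, termwise differentiation gives
\begin{equation}\label{dress}
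-\tilde g''+(q-k^2)\tilde g=qg+\sum_\xi\varepsilon_\xi\big(2(\varphi_\xi y_\xi)'g-d_\xi I_\xi\big)=-\sum_\xi\varepsilon_\xi d_\xi I_\xi .
\end{equation}
First take $g=\varphi_{\xi'}$ and $I_\xi=J_{\xi\xi'}$. Then \eqref{dress} yields $|d_{\xi'}|\leq X\sum\varepsilon_\xi|d_\xi|$. Since $X\sum\varepsilon_\xi<1$, all the $d_\xi$ vanish. Next take
$$g=e^{ikx},\qquad I_\xi(x,k)=\frac{e^{i(k+\xi)x}}{2i(k+\xi)}+\frac{e^{i(k-\xi)x}}{2i(k-\xi)},$$
and let $\psi=\tilde g$. Then (i) follows from \eqref{dress}, and (iii) is clear. We get (ii) because $\|e^{-ikx}I_\xi\|\leq w_\xi$ for admissible $k$. Finally $I_\xi(x,k)+I_\xi(x,-k)=2\int_0^x\varphi_\xi(x')\cos kx'\,dx'$, which gives (iv).
\end{proof}

\subsection{Functionals supported on the segment}
Fix $v\in[5e^{-\ell},1)$. The functions
$$U_{s,k}(x,t)=e^{-ivst}\,\psi(x_1,k)\cos\big(x_2\sqrt{v^2s^2-k^2}\big)$$
solve \eqref{layer}. They are entire in $s$ and meromorphic in $k$. Let $\mathcal F$ be the space of all functionals given by finite sums
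$$F(u)=\sum_l\int_{-X}^X\big(a_l(y)\,\partial_{x_2}^{2l}u+b_l(y)\,\partial_{x_2}^{2l}\partial_{x_1}u\big)(ye_1,y/v)\,dy,$$
with $a_l,b_l\in C_0^\infty(-X,X)$. Given $F\in\mathcal F$, define for $m\in\R$ and $\xi\in K$
$$f_m(k)=F(U_{m+k,k}),\qquad Y_\xi(s)=\sum_l(\xi^2-v^2s^2)^l\int e^{-isy}(a_ly_\xi+b_ly_\xi')\,dy .$$
If $f$ is meromorphic, $f^\circ(k)$ denotes the constant term of its Laurent series at $k$.

By Lemma \ref{GL}(iii), near $k=\pm\xi$ we have
$$F(U_{s,k})=\frac{i\varepsilon_\xi Y_\xi(s)}{2(k\mp\xi)}+\mathcal R_\pm(s,k)$$
with $\mathcal R_\pm$ holomorphic. By Lemma \ref{GL}(iv), $\mathcal R_+(s,\xi)+\mathcal R_-(s,-\xi)=2Y_\xi(s)$. Substituting $s=m+k$ in the expansion, we obtain
\begin{gather}
\operatorname{Res}_{k=\pm\xi}f_m=\tfrac i2\varepsilon_\xi Y_\xi(m\pm\xi),\label{res}\\
f^\circ_{s-\xi}(\xi)+f^\circ_{s+\xi}(-\xi)=2Y_\xi(s)+i\varepsilon_\xi Y_\xi'(s).\label{doppler}
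\end{gather}

We shall bound the functions $f_m$ by their values on the closed set $\mathcal S=\mathcal S_0\cup\mathcal S_1\subset\R\times\mathbb C$, where
\begin{align*}
\mathcal S_0&=\{(m,k):|m|\leq R_{j_0},\ |k|\leq3R_{j_0-1}\},\\
\mathcal S_1&=\{(m,k):k\hbox{ real and admissible},\ |k|\leq4e^{-\ell}|m|\}.
\end{align*}
Let $[f_m]_j$ be the largest of the values of $|f_m|$ on the circles $|k|=R_j/2$ and $|k|=3R_j$ and of the numbers $|f_m^\circ(\pm\xi)|$, $\xi\in K_j$. The majorant is
$$H(m,j)=\exp\Big(\ell\langle m\rangle^\beta\,h\Big(\frac1\ell\log\frac{R_j}{\langle m\rangle}\Big)\Big),$$
where
$$h(x)=\begin{cases}e^{px},&x\geq0,\\ \max\big(1+(p+\alpha)x-\alpha x^2,\ \alpha/2\big),&x\leq0.\end{cases}$$

\begin{pr}\label{crucial}
For all $F\in\mathcal F$, $m\in\R$ and $j\in\mathbb Z$ we have
$$[f_m]_j\leq2D\,H(m,j),\qquad\hbox{where}\quad D=\sup_{(m',k)\in\mathcal S}e^{-\langle m'\rangle^\beta}|f_{m'}(k)| .$$
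\end{pr}

We need two lemmas. In the first, $\tau=\tau(m,j)=\max(\langle m\rangle,R_j)^\beta$, $H=H(m,j)$ and $H_\pm=H(m,j\pm1)$.

\begin{lemma}\label{maj}
We have $H\geq e^{\alpha\ell\tau/2}$ and $Q^{-3\tau}\leq H_\pm/H\leq Q^{3\tau}$. For $s\in\R$,
\begin{equation}\label{sub}
H(s,j)\leq H\exp\big(2\beta^{-1}|s-m|^\beta\big).
\end{equation}
If $|s-m|\leq4R_j$, then, with an absolute constant $C$,
\begin{equation}\label{slow}
|\log H(s,j)-\log H|+\ell\,|\tau(s,j)-\tau|\leq C\tau .
\end{equation}
Finally,
\begin{equation}\label{conc}
\log\frac{\sqrt{H_+H_-}}H\leq\begin{cases}
-\alpha\delta^2\ell\tau&\hbox{if }R_j\leq\langle m\rangle\leq e^\ell R_j,\\
-9\delta^2\ell\tau+C\tau&\hbox{if }R_j\leq\langle m\rangle\leq5R_j,\\
\delta^2\ell\tau&\hbox{if }\langle m\rangle\leq R_j.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
If $\langle m\rangle\leq R_j$ then $H=e^{\ell\tau}$. On $x<0$ we have $\alpha/2\leq h\leq1$ and $0\leq h'\leq2$. This gives the lower bound for $H$. The derivatives of $\log H$ with respect to $\log R_j$ and $\log\langle m\rangle$ are $\langle m\rangle^\beta h'$ and $\langle m\rangle^\beta(ph-h')$. Both are at most $2\tau$ in absolute value, and the second vanishes for $\langle m\rangle<R_j$. This gives the bounds for $H_\pm/H$ and \eqref{sub}. It also gives \eqref{slow}, because $\beta\ell<1$ and $\max(\langle m\rangle,R_j)$ changes by a factor at most $5$ when $m$ is replaced by $s$.

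Let $g(x)=1+(p+\alpha)x-\alpha x^2$, so that $g(-1)=\alpha$. Using $\alpha=20\delta$ one checks that $h=g$ on $[-1-\delta,0]$, that $h\leq g$ on $[0,\delta]$, and that $h\leq e^{px}$ on $[-\delta,0]$. Hence
$$\tfrac12\big(h(x+\delta)+h(x-\delta)\big)-h(x)$$
is at most $-\alpha\delta^2$ for $-1\leq x\leq0$, at most $\frac12(\delta^2-\alpha\delta)\leq-9\delta^2$ for $x=0$, and at most $\delta^2e^{px}$ for $x\geq0$. This proves the first and third lines of \eqref{conc}, and the second for $\langle m\rangle=R_j$. The rest of the second follows from the bound on the derivative.
\end{proof}

The second lemma is a three circles inequality with poles and interpolation points. Let $N,N'\geq0$ be integers, and put
$$Z_\pm=\{\pm(1+\nu/N):1\leq\nu\leq N\},\quad Z=Z_+\cup Z_-,\quad Z'=\{3+\nu/N':1\leq\nu\leq N'\}.$$
Maxima over the empty set are zero.

\begin{lemma}\label{ann}
Let $f$ be meromorphic near $\{3/Q\leq|z|\leq Q/2\}$, with at most simple poles, all in $Z$. Suppose that $|f|\leq A_-$ on the inner circle and $|f|\leq A_+$ on the outer one, with $A_\pm>0$. Let $\varrho$ be the largest modulus of a residue. Let $[f]$ be the maximum of $|f^\circ|$ on $Z\cup\{|z|=1/2\}\cup\{|z|=3\}$. Put
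$$\bar A=Q\sqrt{A_+A_-},\qquad\Theta=1+N+N'+\frac{|\log(A_+/A_-)|}{\log Q}.$$
Then, with an absolute constant $C$ and either sign in \eqref{A2},
\begin{align}
[f]&\leq C^\Theta(\bar A+\varrho),\label{A1}\\
[f]&\leq C^\Theta\big(Q^{-N/2}\bar A+\varrho+\max_{Z_\pm}|f^\circ|\big),\label{A2}\\
[f]+\varrho&\leq C^\Theta\big(Q^{N-N'/2}\bar A+\max_{Z'}|f|\big).\label{A3}
\end{align}
\end{lemma}

\begin{proof}
Let $W$ be one of the sets $\emptyset,Z_+,Z_-,Z'$, with $l$ elements, and let $\omega(z)=\prod_{\zeta\in W}(z-\zeta)$. At the $\nu$-th point of $W$ we have
\begin{equation}\label{nodes}
|\omega'|=(\nu-1)!\,(l-\nu)!\,l^{1-l}\geq(2e)^{-l}.
\end{equation}
If $g$ is holomorphic near the annulus, the residue theorem gives
$$g(z)=\sum_{\zeta\in W}\frac{g(\zeta)\,\omega(z)}{\omega'(\zeta)(z-\zeta)}+\frac{\omega(z)}{2\pi i}\oint\frac{g(\zeta)\,d\zeta}{\omega(\zeta)(\zeta-z)},$$
the integral being taken over the boundary. We have $|\omega|\geq2^{-l}$ on the inner circle and $|\omega|\geq(Q/4)^l$ on the outer one. Therefore
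\begin{equation}\label{herm}
\max_{1/2\leq|z|\leq3}|g|\leq C^{1+l}\Big(\max_W|g|+\max_{|z|=3/Q}|g|+Q^{-l}\max_{|z|=Q/2}|g|\Big).
\end{equation}

For \eqref{A1} take $W=\emptyset$, and for \eqref{A2} take $W=Z_\pm$. Choose an integer $d$ with $|d|\leq\Theta$ such that $Q^dA_-$ and $Q^{-d-l}A_+$ are both at most $Q^{-l/2}\bar A$. Let $g$ be $z^{-d}f$ minus the sum of its principal parts. Then $|g-z^{-d}f^\circ|\leq C^\Theta\varrho$ on $Z$ and on the circles of radii $3/Q$, $1/2$, $3$, $Q/2$. Now \eqref{herm} gives both inequalities.

For \eqref{A3} take $W=Z'$ and $g=z^{-d}f\prod_{\zeta\in Z}(z-\zeta)$. Here $|d|\leq\Theta$ is chosen so that $Q^dA_-$ and $Q^{2N-N'-d}A_+$ are both at most $Q^{N-N'/2}\bar A$. By \eqref{herm}, the right side of \eqref{A3} bounds $g$ on $1/2\leq|z|\leq3$, hence also $g'$ on $Z$. The product is at least $C^{-\Theta}$ on the circles $|z|=1/2$ and $|z|=3$. At a point of $Z$, the product of the nonvanishing factors is at least $C^{-\Theta}$ by \eqref{nodes}, and its logarithmic derivative is at most $2N^2$. Dividing, we obtain \eqref{A3}.
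\end{proof}

\begin{proof}[Proof of Proposition \ref{crucial}]
Let $M$ be the least constant such that
$$[f_m]_j\leq MH(m,j),\qquad|Y_\xi(s)|\leq MH(s,j)$$
for all $m,s\in\R$, $j\in\mathbb Z$ and $\xi\in K_j$. It is finite. Indeed, by Lemma \ref{GL}(ii), $f_m(k)$ is polynomially bounded in $(m,k)$ for admissible $k$, and $e^{-\xi^\beta/8}Y_\xi(s)$ is polynomially bounded in $(s,\xi)$. Moreover $f_m^\circ(\pm\xi)$ is the mean of $f_m$ over a circle of admissible points, and $H\geq e^{\alpha\ell\tau/2}$. We may assume $M>0$, and we shall prove that $M\leq D+M/2$.

The function $Y_\xi$ is the Fourier transform of a distribution supported in $[-X,X]$. Using a cutoff of Gevrey class $2$ equal to $1$ near this interval, we can write $Y_\xi'$ as the convolution of $Y_\xi$ with a fixed function bounded by $Ce^{-c|s|^{1/2}}$. Since $\beta<1/2$, \eqref{sub} gives
\begin{equation}\label{bern}
|Y_\xi'(s)|\leq C_1MH(s,j),\qquad\xi\in K_j,
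\end{equation}
where $C_1$ depends only on $X$ and $\beta$.

We claim that, with an absolute constant $C$,
\begin{equation}\label{claim}
[f_m]_j\leq e^{C\tau}\big(D+e^{-\alpha\delta^2\ell\tau}MH\big).
\end{equation}
If $j<j_0$ and $|m|\leq R_{j_0}$, this follows from the definition of $\mathcal S_0$. Otherwise $\tau\geq R_{j_0}^\beta$. As $j_0$ is large, $Q$, $C_1$ and $R_j\leq\tau^{1/\beta}$ are then at most $e^\tau$. We write $\lesssim$ for inequalities that hold up to a factor $e^{C\tau}$, with $C$ absolute.

We apply Lemma \ref{ann} to $f(z)=f_m(R_jz)$, with $N=N_j$, $A_\pm=MH_\pm$ and $N'\leq11\tau$. Then $[f]=[f_m]_j$, and $\Theta\leq C\tau$ by Lemma \ref{maj}. By \eqref{res} and \eqref{slow},
\begin{equation}\label{rho}
\varrho\lesssim\exp(-\delta^2\ell R_j^\beta)\,MH .
\end{equation}

\medskip
\textbf{The range $\langle m\rangle\geq e^\ell R_j$.} Take $N'=\lceil10\tau\rceil$. The points $(m,R_jz)$, $z\in Z'$, belong to $\mathcal S_1$. We have $N\leq\tau$ and $\sqrt{H_+H_-}\leq Q^{3\tau}H$, so \eqref{A3} gives $[f]\lesssim D+Q^{-\tau}MH$. This implies \eqref{claim}.

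\medskip
\textbf{The range $R_j\leq\langle m\rangle\leq e^\ell R_j$.} Here $R_j^\beta\geq\tau/e\geq\alpha\tau$. Thus \eqref{claim} follows from \eqref{A1}, \eqref{rho} and the first line of \eqref{conc}.

When $j\geq j_0$ and $R_j\leq|m|\leq5R_j$ we need more. Apply \eqref{A3} with $N'=0$. The second line of \eqref{conc} and the bound $Q^N\leq e^{4\delta^2\ell\tau}$ give $[f]+\varrho\lesssim e^{-5\delta^2\ell\tau}MH$. Dividing the residues \eqref{res} by $\varepsilon_\xi$, we get
\begin{equation}\label{corner}
[f_m]_j+|Y_\xi(m\pm\xi)|\lesssim e^{-4\delta^2\ell\tau}MH,\qquad\xi\in K_j .
\end{equation}

\medskip
\textbf{The range $\langle m\rangle\leq R_j$.} Here $j\geq j_0$ and $\tau=R_j^\beta$. Suppose that $m\geq0$, and let $\xi\in K_j$. The number $m'=m+2\xi$ lies in $[2R_j,5R_j]$, so \eqref{corner} applies to it. Identity \eqref{doppler} with $s=m'-\xi$ reads
$$f_m^\circ(\xi)=2Y_\xi(m'-\xi)-f_{m'}^\circ(-\xi)+i\varepsilon_\xi Y_\xi'(m'-\xi).$$
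By \eqref{corner}, \eqref{bern} and \eqref{slow} we obtain $\max_{Z_+}|f^\circ|\lesssim e^{-\delta^2\ell\tau}MH$. If $m<0$ we take $m'=m-2\xi$ and obtain the same bound on $Z_-$. Since $N\geq3\delta\tau$, the third line of \eqref{conc} gives
$$Q^{-N/2}\sqrt{H_+H_-}\leq e^{-\delta^2\ell\tau/2}H .$$
Now \eqref{A2} and \eqref{rho} yield \eqref{claim}, which is thus proved in all cases.

\medskip
Finally, let $s\in\R$ and $\xi\in K_j$, and evaluate $\tau$ and $H$ at $(s,j)$. By \eqref{doppler}, \eqref{claim}, \eqref{slow} and \eqref{bern},
\begin{equation}\label{last}
2|Y_\xi(s)|\leq e^{C\tau}\big(D+e^{-\alpha\delta^2\ell\tau}MH\big)+C_1\varepsilon_\xi MH .
\end{equation}
The constants $C$ in \eqref{claim} and \eqref{last} are absolute, and $\tau\geq1$. So for $\ell\geq\ell_0(p)$ we have $e^{C\tau}\leq H$ and $e^{(C-\alpha\delta^2\ell)\tau}\leq1/2$. For $j_0$ large we also have $C_1\varepsilon_\xi\leq1/2$. Then \eqref{claim} and \eqref{last} give $M\leq D+M/2$.
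\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{neg}}
Let $\mathcal C$ be the space of continuous functions $g$ on $\mathcal S$ such that $e^{-\langle m\rangle^\beta}g\to0$ at infinity, with norm $\sup e^{-\langle m\rangle^\beta}|g|$. Its dual $\mathcal C'$ consists of the complex measures $\nu$ with $\int e^{\langle m\rangle^\beta}d|\nu|<\infty$. For $\nu\in\mathcal C'$ define
$$u_\nu=\int_{\mathcal S}U_{m+k,k}\,d\nu(m,k).$$
Since $v\geq5e^{-\ell}$, on $\mathcal S_1$ we have $|k|\leq v|m+k|\leq2|m|$. Hence the frequencies of $U_{m+k,k}$ in $t$ and $x_2$ are real and at most $2|m|$ in absolute value. By \eqref{expnorm} and Lemma \ref{GL}(ii), the derivatives of order $N$ of $U_{m+k,k}$ are bounded by $C^{N+1}(N!)^{1/\beta}e^{\langle m\rangle^\beta}$. On the compact set $\mathcal S_0$ the same bound holds locally in $(x,t)$. Therefore $u_\nu$ is a solution of \eqref{layer} of Gevrey class $1/\beta$.

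Let $\mathcal V\subset\mathcal C$ be the space of the functions $(m,k)\mapsto f_m(k)$, $F\in\mathcal F$, and let $\nu\in\mathcal V^\perp$. Then $F(u_\nu)=0$ for all $F\in\mathcal F$. As $u_\nu$ is even in $x_2$, all the functions $\partial_{x_2}^lu_\nu$ and $\partial_{x_2}^l\partial_{x_1}u_\nu$ vanish on the segment. In the variables $y=x_1-vt$, $x_2$, $t$, the equation reads
$$(1-v^2)\partial_y^2u=\big(\partial_t^2-2v\partial_t\partial_y-\partial_{x_2}^2+q\big)u .$$
By induction on the number of derivatives in $y$, all derivatives of $u_\nu$ vanish on the segment. With \eqref{taylor}, this shows that $\Real u_\nu$ satisfies (i).

Fix a point $(x,t)$ with $|x_1|<X$ and $x_2\neq0$. The function $g(m,k)=U_{m+k,k}(x,t)$ is bounded on $\mathcal S$, so it belongs to $\mathcal C$. We claim that it is not in the closure of $\mathcal V$.

Suppose that $f^{(l)}\in\mathcal V$ converge to $g$. By Proposition \ref{crucial}, $[f^{(l)}_0]_j\leq C\exp(\ell R_j^\beta)$ for all $l$ and all $j\geq j_0$. For fixed $j$, the functions
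$$f_0^{(l)}(k)\prod_{\xi\in K,\ \xi<3R_j}(k^2-\xi^2)$$
are therefore holomorphic and uniformly bounded in $|k|<3R_j$. They converge near $k=0$, by the definition of $\mathcal S_0$. By Vitali's theorem, $f_0^{(l)}(R_j/2)\to U_{R_j/2,R_j/2}(x,t)$. Using Lemma \ref{GL}(ii) we obtain
$$\tfrac12\cosh\big(\tfrac12x_2R_j\sqrt{1-v^2}\big)\leq|U_{R_j/2,R_j/2}(x,t)|\leq C\exp(\ell R_j^\beta).$$
This is false for large $j$, and the claim follows.

By the Hahn--Banach theorem, $\nu\mapsto u_\nu(x,t)$ is a nonzero continuous linear functional on the Banach space $\mathcal V^\perp$. So the set of $\nu$ with $\Real u_\nu(x,t)\neq0$ is open and dense in $\mathcal V^\perp$. By Baire's theorem, there is $\nu\in\mathcal V^\perp$ such that $u=\Real u_\nu$ is nonzero on a countable dense set. This gives (ii). \qed

\section{Proof of Theorem \ref{pos}}\label{S4}

The statement is local, so it suffices to show that $u$ vanishes near $(\gamma(0),0)$, and we may decrease $T$. Fix $\chi\in C_0^\infty(-T,T)$ with $\chi=1$ on $[-T/2,T/2]$, and put
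$$u_\mu=G_\mu*(\chi u),\qquad0<\mu\leq\infty .$$
For $\mu<\infty$ this function is entire in time. The coefficients do not depend on $t$, so $Pu_\mu=G_\mu*([P,\chi]u)$. Recall that $|G_\mu(t+iy)|=e^{\mu y^2/2}G_\mu(t)$ and $\int_{|t|>d}G_\mu\leq e^{-\mu d^2/2}$. Hence
\begin{align}
\|u_\mu(\cdot,t+iy)\|_{L^2(\Omega)}&\leq Ce^{\mu y^2/2},\qquad t\in\R,\label{g1}\\
\|Pu_\mu(\cdot,t+iy)\|_{L^2(\Omega)}&\leq Ce^{\mu y^2/2-\mu T^2/32},\qquad|t|\leq T/4.\label{g2}
\end{align}
Moreover, for $\mu<\mu'$,
\begin{equation}\label{semi}
u_\mu=G_{\mu''}*u_{\mu'},\qquad\frac1{\mu''}=\frac1\mu-\frac1{\mu'}.
\end{equation}

\begin{pr}\label{step}
In both cases of Theorem \ref{pos}, for $T$ small enough, there are $Q>1$, $\theta\in(0,1)$ and $c_0,C_1,\bar r>0$ with the following property. Let $r\leq\bar r$, $E\geq C_1\log(1/r)$, $S\leq T/4$, $\mu=c_0Er^{-2}$ and $Q^2\mu\leq\mu'\leq\infty$. If
\begin{equation}\label{hyp}
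\|u_{\mu'}\|_{L^2(\Gamma_r\cap\{|t|<S\})}\leq e^{-E},
\end{equation}
then
\begin{equation}\label{concl}
\|u_\mu\|_{L^2(\Gamma_{Qr}\cap\{|t|<S-C_1r\})}\leq e^{-\theta E}.
\end{equation}
The number $\kappa_1=\log(1/\theta)/\log Q$ is at most $\ell^{-1}+C\ell^{-3/2}$ in case (a), with $C=C(n,\Lambda)$. In case (b) it is at most a constant $\bar\kappa(v)$.
\end{pr}

\begin{proof}
We denote by $\mathcal K$ any quantity bounded by $(E/r)^C$, with $C$ independent of $r,E,S,\mu'$. For any fixed $\epsilon>0$ we have $\mathcal K\leq e^{\epsilon E}$ once $C_1$ is large. Fix $t_0$ with $|t_0|<S-C_1r$. We estimate $u_\mu(\cdot,t_0)$ in $L^2(B_{Qr}(\gamma(t_0)))$, and then \eqref{concl} follows by integration in $t_0$. Translating in $x$, we assume $\gamma(t_0)=0$.

\medskip
\textbf{Case (a).} Put $Q=e^{\sqrt\ell}$, $d=r/(2v)$ and $c_0=8v^2$, so that $\mu d^2=2E$. Let
$$\rho_1=r/2,\qquad\rho_2=2Qr,\qquad\rho_3=d/\ell .$$
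If $v_0$ is small, then $\rho_2\leq\rho_3/2$, and $\mu\leq\mu''\leq2\mu$ in \eqref{semi}. The function $w(x,y)=u_\mu(x,t_0-iy)$ satisfies $\mathcal Pw=-(Pu_\mu)(x,t_0-iy)$. For $|y|\leq\rho_3$ we have $\mu y^2\leq2E/\ell^2$.

If $C_1\geq1/(2v)$, the cylinder $B_{\rho_1}\times(t_0-d,t_0+d)$ lies in $\Gamma_r\cap\{|t|<S\}$. In the convolution \eqref{semi} we use \eqref{hyp} for $|t-t_0|<d$, and the bound for the Gaussian tail for $|t-t_0|\geq d$. Together with \eqref{g1} and \eqref{g2}, this gives, for $\bar r$ small,
$$\|w\|_{\rho_1}+\|\mathcal Pw\|_{\rho_3}\leq\mathcal Ke^{-E+2E/\ell^2},\qquad\|w\|_{\rho_3}\leq\mathcal Ke^{2E/\ell^2}.$$
We apply \eqref{three} with $\tau=E/\log(\rho_3/\rho_1)=E/(\ell-\log\ell)$ and obtain
$$\|w\|_{\rho_2}\leq\mathcal K(4C_0Q)^\tau e^{-E+2E/\ell^2}.$$
By Caccioppoli's inequality and the trace inequality, the same bound holds for $\|w(\cdot,0)\|_{L^2(B_{Qr})}$. This proves \eqref{concl} with
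$$\theta=1-\frac{\sqrt\ell+\log(4C_0)}{\ell-\log\ell}-\frac3{\ell^2}.$$
Since $\log(1/\theta)=\ell^{-1/2}+\mathcal O(\ell^{-1})$, the bound for $\kappa_1$ follows.

\medskip
\textbf{Case (b).} Let $V\in\R^n$, $|V|\leq v$. We shall find $\eta\in(0,1/4)$, $Q$ and $\theta$, depending only on $V$, which work for all curves with $|\gamma'-V|\leq\eta$. This suffices, since finitely many of the balls $B_{\eta/2}(V)$ cover $\{|V|\leq v\}$, and $T$ is small.

Let $r'=r/(1+\eta)$ and $w(x,t)=u_{\mu'}(r'x,t_0+r't)$. We still write $P$ for the rescaled operator; for $\bar r$ small it satisfies $|a|+|b|+|c|\leq1$. The rescaled set $\Gamma_r\cap\{|t|<S\}$ contains
$$\mathcal T=\{|x-tV|<1,\ |t|<1\}.$$
By \eqref{g2} and the regularity of $u$, on $B_2\times(-1,1)$ we have $\|Pw\|_{L^2}\leq\mathcal Ke^{-E}$ and $\|w\|_{H^2}\leq\mathcal K$. By \eqref{hyp} and interpolation, $\|w\|_{H^1(\mathcal T)}\leq\mathcal Ke^{-E/2}$.

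Put $Q=(1+3\eta)/(1+\eta)$ and $\sigma=\mu''r'^2$. Then $\sigma/(c_0E)$ lies between $1/4$ and a constant depending on $\eta$. By \eqref{semi}, we have to prove that
\begin{equation}\label{goal}
\|(G_\sigma*w)(\cdot,0)\|_{L^2(B)}\leq\mathcal Ke^{-cE}
\end{equation}
for $B=B_{1+3\eta}$, with $c>0$ depending only on $V$. For a fixed ball $B$ with closure in $B_1$, this follows from the bound in $\mathcal T$ and the Gaussian tail. By compactness, it remains to prove \eqref{goal} for $B=B_{\eta_0}(x_0)$, where $|x_0|=1$ and $\eta_0>0$ depends only on $V$ and $x_0$. We may choose $c_0$ small after $\eta_0$ and $\eta$ have been fixed.

The boundary of $\mathcal T$ is timelike at $X_0=(x_0,0)$. Let $\phi,\rho,\epsilon,\delta$ be given by Theorem \ref{tataru}, and let $\zeta\in C_0^\infty(\widetilde B_\rho(X_0))$ equal $1$ on $\widetilde B_{\rho/2}(X_0)$. Decreasing $\delta$, we have $\phi\leq-\delta$ on $\operatorname{supp}\nabla\zeta\setminus\mathcal T$. Hence there is $c_1>0$ such that, for $0\leq\tau\leq c_1E$,
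$$\big\|e^{\tau\phi}(|\zeta w|+|\nabla_{x,t}(\zeta w)|)\big\|_{L^2}\leq\mathcal K,\qquad\|e^{\tau\phi}P(\zeta w)\|_{L^2}\leq\mathcal Ke^{-\delta\tau}.$$
Let $g\in L^2(B_{\eta_0}(x_0))$ have norm $1$, and consider the entire function
$$\Phi(\tau)=\iint e^{\tau\phi}\,\zeta w\,g(x)\,G_\sigma(t)\,dx\,dt .$$
In the half disc $|\tau|\leq c_1E$, $\Real\tau\geq0$, we have $|\Phi|\leq\mathcal K$. If $c_0$ is small and $\tau\in[c_1E/4,c_1E/2]$, then $G_\sigma=G_{\tau/\epsilon}*G_{\sigma'}$ with $\sigma'\leq2\sigma$. So Theorem \ref{tataru} gives $|\Phi|\leq\mathcal Ke^{-\delta c_1E/4}$ on this segment. By Hopf's lemma, the harmonic measure of the segment in the half disc is at least $c\Real\tau/E$ for $|\tau|\leq c_1E/8$. Therefore
\begin{equation}\label{right}
|\Phi(\tau)|\leq\mathcal Ke^{-c_2\Real\tau}\qquad\hbox{for }|\tau|\leq c_1E/8,\ \Real\tau\geq0,
\end{equation}
with $c_2>0$ independent of $c_0,\eta_0,\eta$.

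On the support of the integrand we have $|\phi|\leq C_2(\eta_0+|t|)$, so that
$$|\Phi(\tau)|\leq\mathcal K\exp\Big(C_2\eta_0|\Real\tau|+\frac{C_2^2|\Real\tau|^2}{2\sigma}\Big)\qquad\hbox{for all }\tau .$$
Fix $\eta_0=\min(\rho/4,c_2/(4C_2))$. If $c_3\in(0,c_1/8)$ is small, this bound is at most $\mathcal Ke^{c_2|\Real\tau|/2}$ on the circle $|\tau|=c_3E$. We use it on the left half of the circle, and \eqref{right} on the right half. As $\log|\Phi|$ is subharmonic,
$$|\Phi(0)|\leq\mathcal Ke^{-c_2c_3E/(2\pi)}.$$
Removing $\zeta$ from $\Phi(0)$ changes it by at most $\mathcal Ke^{-\sigma\rho^2/32}$. Since $g$ is arbitrary, \eqref{goal} follows.
\end{proof}

\textit{Conclusion of the proof of Theorem \ref{pos}.}
We have $\kappa>\kappa_1$. Decreasing $\kappa$ slightly, we get from \eqref{liminf} that $\|u\|_{L^2(\Gamma_{r_0})}\leq\exp(-r_0^{-\kappa})$ for a sequence of values $r_0\to0$. For such an $r_0$ put $\Theta=r_0^{\kappa_1-\kappa}$, $\mu_0=\infty$, $S_0=T/4$, and
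$$r_j=Q^jr_0,\qquad E_j=\theta^jr_0^{-\kappa}=\Theta r_j^{-\kappa_1},\qquad\mu_{j+1}=c_0E_jr_j^{-2},\qquad S_{j+1}=S_j-C_1r_j .$$
Fix $r_*\leq\min(\bar r,1)$ with $C_1r_*/(Q-1)\leq T/8$, and let $J$ be the last index with $r_J\leq r_*$. Then $S_J\geq T/8$ and $\mu_j\geq Q^2\mu_{j+1}$. For $r_0$ small, $\Theta$ is large, so $E_j\geq C_1\log(1/r_j)$ for all $j\leq J$. Applying Proposition \ref{step} $J$ times, we obtain
$$\|u_{\mu_J}\|_{L^2(\Gamma_{r_*/Q}\cap\{|t|<T/8\})}\leq e^{-\Theta},\qquad\mu_J\geq c_0\Theta .$$
As $r_0\to0$ we have $\Theta\to\infty$, and $u_{\mu_J}\to\chi u$ in $L^2$. Hence $u=0$ in $\Gamma_{r_*/Q}\cap\{|t|<T/8\}$. \qed

\end{document}
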